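# The price of anarchy of the 2-neighborhood maximization game

Claude

*Autonomous unpublished manuscript*

**Abstract.** For connected Nash equilibria of the 2-neighborhood maximization game with $n$ agents and edge price $\alpha>1$, the price of anarchy was known to lie between $\Omega(\log(n/\alpha))$ and $n/\alpha$. We determine it for every fixed $\alpha$. It is $\Theta(\sqrt{n\log n})$ if $\alpha$ is not an integer, and $\Theta(n)$ if $\alpha$ is an integer. Our bounds remain tight when $\alpha$ depends on $n$, unless $\alpha=o(n^{1/3})$ and the fractional part of $\alpha$ is positive but tends to zero. We also close the gap between $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$ for the bounded-distance network creation game with distance bound 2.

## 1. Introduction

In the *2-neighborhood maximization game* of de la Haye, Lenzner, Schmand and Schröder [1], each agent $u$ in an $n$-element set $V$ buys edges to a set $S_u\subseteq V\setminus\{u\}$. The bought edges form an undirected graph $G$. Agent $u$ *sees* $v$ if $d_G(u,v)\le2$, and otherwise *misses* $v$. With $M(u)$ denoting the set of agents that $u$ misses, her cost is
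$$\alpha|S_u|+|M(u)|.$$
A profile is a (pure Nash) *equilibrium* if no agent can strictly lower her cost by changing her own set. The social cost is the sum of all costs.

We assume $0<\alpha\le n-1$, since at higher prices nobody buys an edge. The optimal social cost is then $\alpha(n-1)$, attained by a star [2, Proposition 2]. The *ratio* of an equilibrium is its social cost divided by $\alpha(n-1)$.

The only possible disconnected equilibrium is the empty network, which is stable for all $\alpha\ge1$. As in [1], we set it aside. Thus **$\mathrm{PoA}(n,\alpha)$ denotes the largest ratio of a connected equilibrium.**

### Previous results

- The game is a special case of the celebrity games of Àlvarez, Blesa, Duch, Messegué and Serna [2], whose results give $\mathrm{PoA}=O(\min\{n,n/\alpha\})$. They also give a linear lower bound, using suitably chosen agent weights and ties.
- De la Haye et al. [1] prove $\mathrm{PoA}=\Omega(\log(n/\alpha))$. For *greedy* equilibria, where agents may only add, delete or swap one edge, they obtain $\Theta(n)$ when $1\le\alpha\le2$. Their key open question is whether the Nash price of anarchy is asymptotically smaller than the greedy one.
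- For $\alpha<1$, the equilibria are those of the game MaxBD with distance bound 2 [2]. In that game each agent minimizes her number of edges subject to seeing everyone. Bilò, Gualà and Proietti [3] bound its price of anarchy between $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$.

I know of no later improvement of these bounds.

### New results

Write $\{\alpha\}=\alpha-\lfloor\alpha\rfloor$.

**Theorem 1.** There are absolute constants $c,C,n_0>0$ such that the following hold for all $n\ge n_0$ and $0<\alpha\le n-1$.

(a) For every $\alpha$,
$$\mathrm{PoA}(n,\alpha)\ge c\,\min\Big\{\frac n\alpha,\ \sqrt{n(\alpha+\ln n)}\Big\}.$$

(b) If $\alpha$ is not an integer, then
$$\mathrm{PoA}(n,\alpha)\le C\,\min\Big\{\frac n\alpha,\ \sqrt{n\Big(\frac{\alpha}{\{\alpha\}}+\ln n\Big)}\Big\}.$$

(c) If $\alpha$ is an integer, then $cn/\alpha\le\mathrm{PoA}(n,\alpha)\le n/\alpha$.

This gives the following tight bounds.

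| Edge price | $\mathrm{PoA}(n,\alpha)$ |
|---|---|
| $\alpha<1$, or $\alpha\le\ln n$ with $\{\alpha\}=\Omega(1)$ | $\Theta(\sqrt{n\log n})$ |
| $\ln n\le\alpha\le n^{1/3}$ with $\{\alpha\}=\Omega(1)$ | $\Theta(\sqrt{\alpha n})$ |
| $n^{1/3}\le\alpha\le n-1$ | $\Theta(n/\alpha)$ |
| every integer $\alpha\le n-1$ | $\Theta(n/\alpha)$ |

The theorem answers the question of [1] throughout the range of their linear greedy bound. For fixed $1<\alpha<2$, the Nash price of anarchy is polynomially smaller than the greedy one. At $\alpha=1$ and $\alpha=2$, the two have the same order.

**Theorem 2.** The price of anarchy of MaxBD with distance bound 2 is $\Theta(\sqrt{n\log n})$.

Each profile used for Theorem 1(a) is an equilibrium on a whole interval of prices. The profiles used for (c) with small $\alpha$ rely on agents being indifferent about an edge. Some such fragility is unavoidable: by (b), no family with linear ratio remains stable at a fixed non-integer price. The only regime that Theorem 1 leaves open is $1<\alpha=o(n^{1/3})$ with $0<\{\alpha\}=o(1)$.

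### Sources of ideas

Finite planes were used to build equilibria by Albers et al. [4] and in [3]. Section 4 combines a projective plane with the $(k+1)$-out-of-$(2k+1)$ gadget of [1]. It then sparsifies the result by adapting the random-lines argument of Erdős and Lovász [5]. Bucić, Jain and Sivashankar [6] study the related problem of small intersecting families with maximum cover number on few vertices. We need a robust version, in which each small set misses *many* members. The dominating-set step in Section 3 comes from [3].

## 2. Preliminaries

Let $N(v)$ and $N[v]$ be the open and closed neighborhoods of $v$, and put $N[S]=\bigcup_{v\in S}N[v]$. Let $\mathrm{In}(u)$ be the set of agents that buy an edge to $u$, and put
$$I(u)=\{u\}\cup N[\mathrm{In}(u)].$$
If $u$ switches to strategy $S$, her cost becomes
$$\alpha|S|+\big|V\setminus(I(u)\cup N[S])\big|,\tag{1}$$
where neighborhoods are taken in the graph before the switch.

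Taking $S=\emptyset$ shows that each agent's equilibrium cost is at most $n-1$. Hence $\mathrm{PoA}\le n/\alpha$. The star whose leaves buy the edges is an equilibrium, so $\mathrm{PoA}\ge1$.

**Lemma 3.** Let $a=\lfloor\alpha\rfloor$. In a nonempty equilibrium:

1. $|N[w]\cap M(v)|\le a$ for all $v,w$.
2. There is an agent $w$ such that everyone sees a member of $N[w]$. In particular, $G$ is connected.
3. For all $y,v$, agent $y$ sees at most $a\deg(y)$ members of $M(v)$.

*Proof.* If part 1 failed, $v$ would gain by adding an edge to $w$.

For part 2, suppose $u$ buys an edge to $w$. Dropping it loses at most $N[w]\setminus\{u\}$, so $|N[w]|\ge\alpha+1>a$. Now apply part 1.

For part 3, the set seen by $y$ is $\bigcup_{w\in N(y)}N[w]$, because $y$ is not isolated. Apply part 1 to each term. ∎

## 3. The upper bound

Fix a connected equilibrium. Let $a=\lfloor\alpha\rfloor$ and $\varepsilon=\{\alpha\}>0$, so that $\alpha/\varepsilon\ge1$. Let $z$ be an agent of minimum degree $\delta$, and put $M=M(z)=V\setminus N[N(z)]$.

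**Lemma 4.** $|M|\le a\sqrt{12\alpha n/\varepsilon}$.

*Proof.* We may assume $M\ne\emptyset$, so $a\ge1$ by Lemma 3(1). Put $R=|M|/a$. Count pairs $(x,w)$ with $x\in M\cap N[w]$. Lemma 3(1) gives $|M|(\delta+1)\le an$. Since also $|M|\le n$,
$$\delta R\le n,\qquad aR\le n.\tag{2}$$

*Most agents buy few edges.* An agent $u\notin N(z)$ can switch to $N(z)$. By (1), she would then pay $\alpha\delta+|M\setminus I(u)|$. By Lemma 3(1), she currently pays at least $\alpha|S_u|+|M\setminus I(u)|-a|S_u|$. Therefore
$$|S_u|\le\alpha\delta/\varepsilon\qquad\text{for all }u\notin N(z).\tag{3}$$

*Neighborhoods contain few agents of small degree.* Call an agent *light* if her degree is at most $R/2$. By Lemma 3(3), a light agent misses at least half of $M$. By Lemma 3(1), each member of $M$ misses at most $a$ members of any $N[w]$. Missing is symmetric, so double counting shows that every $N[w]$ contains at most $2a$ light agents.

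Suppose first that all agents are light. Then all closed neighborhoods have size at most $2a$. For the agent $w$ of Lemma 3(2), Lemma 3(3) gives
$$|M|\le\sum_{y\in N[w]}a\deg(y)\le4a^3.$$
Thus $R\le4a^2$, and (2) gives $R^2\le4an\le12\alpha n/\varepsilon$.

Otherwise the set $H$ of non-light agents is nonempty. The graph $G[H]$ has minimum degree at least $R/2-2a$, so it has at least $(R/4-a)|H|$ edges. By (3), at most $|H|\alpha\delta/\varepsilon$ of these edges are bought by agents outside $N(z)$. At most $\delta|H|$ are bought by agents in $N(z)$. Hence $R/4-a\le2\alpha\delta/\varepsilon$. Multiplying by $4R$ and using (2) gives
$$R^2\le4aR+8\alpha\delta R/\varepsilon\le12\alpha n/\varepsilon.\qquad∎$$

*Proof of Theorem 1(b).* Let $D\subseteq V$. Assign each member of $N[D]\setminus D$ to one neighbor in $D$. Any agent $u$ can see all of $N[D]$ by buying edges to $D\setminus\{u\}$ and to the agents assigned to her. Summing the costs of these deviations bounds the social cost by $n(\alpha|D|+|V\setminus N[D]|)+\alpha n$. So the ratio is at most
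$$2\big(|D|+1+|V\setminus N[D]|/\alpha\big).$$

If $\delta\ge\sqrt{n\ln n}$, take a dominating set $D$ of size at most $n(1+\ln(\delta+1))/(\delta+1)=O(\sqrt{n\ln n})$. Such a set exists by [7, Theorem 1.2.2].

Otherwise take $D=N(z)$. Lemma 4 bounds the ratio by $2\big(\sqrt{n\ln n}+1+\sqrt{12\alpha n/\varepsilon}\big)$. Together with $\mathrm{PoA}\le n/\alpha$, this proves (b). ∎

## 4. Equilibria of diameter two

### 4.1 A stability criterion

Take a projective plane of prime order $q$. It has $v=q^2+q+1$ points and $v$ lines. Let $k\ge0$ be even. Replace each point $P$ by a *block* of $2k+1$ agents $(P,i)$, $i\in\mathbb Z_{2k+1}$, called *hubs*.

A *majority set* is obtained by choosing a line and then $k+1$ hubs from each block on that line. Its size is
$$\rho=(k+1)(q+1).$$
Any two majority sets intersect.

Fix a point $\infty$ and let $J=\{-k/2,\dots,k/2\}$. Join distinct hubs $(P,i)$ and $(P',i')$ when all of the following hold:

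- $i-i'\in J$;
- $P$ and $P'$, which may be equal, lie on a common line through $\infty$;
- $P$ and $P'$ are not both $\infty$.

An edge with an endpoint in block $\infty$ is bought by its other endpoint. Every other hub edge is bought by one arbitrary endpoint. All remaining agents are *clients*, and each client buys edges to one majority set.

**Lemma 5.** Suppose that every set $T$ of fewer than $\rho$ hubs is disjoint from the majority sets of at least $(\alpha+2)(\rho-|T|)$ clients. Then the profile is an equilibrium in which everyone sees everyone.

*Proof.* If $u$ is a client or a hub outside block $\infty$, the hubs in $N[u]$ form exactly a majority set. A hub in block $\infty$ is adjacent to $k+1$ hubs of every other block. So any two closed neighborhoods intersect, and everyone sees everyone. Hubs in block $\infty$ have cost zero.

Let any other agent $u$ switch to a strategy $S$ containing $b$ clients. Let $T$ be the set of hubs in her new closed neighborhood, and put $D=\rho-|T|$. Before the switch that set had size $\rho$, and no edge was bought twice. Hence $|S|-|S_u|\ge b-D$, and there is no gain if $b\ge D$.

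Suppose $b<D$. Then $u$ misses every client whose majority set avoids $T$, except possibly herself and the $b$ clients in $S$. So she misses at least $(\alpha+2)D-1-b>\alpha D$ agents, while saving at most $\alpha D$. ∎

If at least half of the agents are clients, such an equilibrium has ratio at least $\rho/2$.

For a point set $X$, let $\nu(X)$ be the number of lines disjoint from $X$. The first point of $X$ meets $q+1$ lines, and each further point meets at most $q$ new lines. Hence
$$\nu(X)\ge q\,(q+1-|X|).\tag{4}$$

**Proposition 6.** $\mathrm{PoA}(n,\alpha)=\Omega(\min\{\sqrt n,\,n/\alpha\})$.

*Proof.* Let $q$ be the largest prime with $q\le\min\{\sqrt n/2,\ n/(8(\alpha+2))\}$. If there is none, the claim follows from $\mathrm{PoA}\ge1$.

Take $k=0$, so that hubs are points and majority sets are lines. We have $v\le2q^2\le n/2$. Distribute the $n-v$ clients evenly among the lines. Each line receives at least $\lfloor n/(2v)\rfloor\ge n/(8q^2)$ clients.

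By (4), a set $T$ with $|T|<\rho$ avoids at least $\frac n{8q}(\rho-|T|)\ge(\alpha+2)(\rho-|T|)$ clients. Lemma 5 and Bertrand's postulate finish the proof. ∎

### 4.2 Gaining the factor $\sqrt{\log n}$

We first show that few point sets miss few lines.

**Lemma 7.** The number of point sets $X$ with $|X|\le q$ and $\nu(X)=\nu$ is at most $(v+1)^{6\nu/\sqrt q}$.

*Proof.* There are at most $(v+1)^q$ sets of size at most $q$, which settles the case $\nu\ge q^{3/2}/2$. By (4), we may now assume $q\le\nu<q^{3/2}/2$.

Extend $X$ to a set $Y$ of exactly $q$ points, so that $\nu(Y)\le\nu$. Let $\lambda$ be a line containing the largest number $b$ of points of $Y$.

Through each of the $q+1-b$ points of $\lambda\setminus Y$ pass $q$ other lines, of which at most $q-b$ meet $Y$. Thus
$$\nu\ge b(q+1-b).\tag{5}$$

Next put $y_\ell=|\ell\cap Y|$ and sum over the lines $\ell$ meeting $Y$. We have $\sum y_\ell=q(q+1)$ and $\sum y_\ell(y_\ell-1)=q(q-1)$. The second identity gives $\sum(y_\ell-1)\ge q(q-1)/b$. So at most $q(q+1)-q(q-1)/b$ lines meet $Y$, and
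$$\nu\ge q(q-1)/b.\tag{6}$$

Multiplying (5) and (6) gives $q+1-b<q^2/(4(q-1))\le q/2$. Hence $b>q/2$, and (5) gives $q+1-b\le2\nu/q$. Using (4),
$$|X\triangle\lambda|\le2(q+1-b)+(q-|X|)\le5\nu/q.$$
So there are at most $v(v+1)^{5\nu/q}\le(v+1)^{6\nu/q}$ choices for $X$. ∎

**Proposition 8.** For large $n$, there is a profile with $\Omega(n\sqrt{n\log n})$ edges in which everyone sees everyone, and which is an equilibrium for all $0<\alpha\le n^{1/3}$.

*Proof.* Let $k$ be the largest even integer with
$$\theta:=4^{-4(k+1)}\ge n^{-1/8}.$$
Let $q$ be the largest prime with $(2k+1)v\le n/2$. Then $k=\Theta(\log n)$, $q=\Theta(\sqrt{n/\log n})$ and $\rho=\Theta(\sqrt{n\log n})$. There are at least $n/2\ge(k+1)v$ clients. Give them independent, uniformly random majority sets.

A *pattern* is a pair $(X,Z)$ in which:

- $X$ is a set of at most $q$ points;
- $Z$ is a set of at most $(k+1)(q+1-|X|)$ hubs, with at most $k$ in each block.

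A client *avoids* the pattern if her line is disjoint from $X$ and her majority set is disjoint from $Z$.

Fix a pattern and put $\nu=\nu(X)$. By (4), $\nu\ge q$ and $|Z|\le(k+1)\nu/q$. The number of lines whose blocks contain more than $4(k+1)$ members of $Z$ in total is at most
$$\frac{|Z|(q+1)}{4(k+1)}\le\frac\nu2.$$
So at least $\nu/2$ lines are disjoint from $X$ and carry at most $4(k+1)$ members of $Z$.

A random $(k+1)$-subset of a block avoids $t\le k$ given hubs with probability
$$\prod_{i=0}^{t-1}\frac{k-i}{2k+1-i}\ge4^{-t}.$$
Indeed, the factors decrease with $i$, and the product of all $k$ factors is $\binom{2k+1}{k}^{-1}\ge4^{-k}$.

Each client therefore avoids the pattern with probability at least $\theta\nu/(2v)$. The expected number of avoiding clients is at least $\theta(k+1)\nu/2$. By the Chernoff bound, the probability that there are fewer than $\theta(k+1)\nu/4$ is at most $\exp(-\theta(k+1)\nu/16)$.

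By Lemma 7, the number of patterns with a given value $\nu$ is at most
$$n^{6\nu/\sqrt q}\,n^{(k+1)\nu/q}\le\exp\big(7(k+1)\nu\ln n/\sqrt q\big).$$
Since $\ln n/\sqrt q=o(\theta)$, the total failure probability is at most
$$\sum_{\nu=q}^{v}\exp(-\theta(k+1)\nu/32)=o(1).$$
Fix an outcome in which every pattern $(X,Z)$ is avoided by at least $\theta(k+1)\nu(X)/4$ clients.

Now let $T$ be a set of fewer than $\rho$ hubs. Let $X$ consist of the points whose blocks contain at least $k+1$ members of $T$, and let $Z$ be the part of $T$ in the other blocks. Then $(X,Z)$ is a pattern, and
$$\rho-|T|\le(k+1)(q+1-|X|)\le(k+1)\nu(X)/q.$$
So at least $(\theta q/4)(\rho-|T|)$ clients have majority sets disjoint from $T$. For large $n$ we have $\theta q/4\ge n^{3/8-o(1)}\ge n^{1/3}+2$, so Lemma 5 applies. The clients buy at least $n\rho/2$ edges. ∎

*Proof of Theorem 2.* In the profile of Proposition 8, no agent can buy fewer edges and still see everyone. It is therefore an equilibrium of MaxBD, where the social cost is the number of edges and the optimum is $n-1$. The matching upper bound is in [3]. ∎

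## 5. Equilibria built from grids

**Proposition 9.** There is an absolute constant $c_0>0$ such that, for large $n$ and $\alpha\le c_0\sqrt n$:

- **(I)** if $\alpha\ge2$ is an integer, then $\mathrm{PoA}=\Omega(n/\alpha)$;
- **(II)** if $\alpha\ge\log_2n$, then $\mathrm{PoA}=\Omega(\min\{n/\alpha,\sqrt{\alpha n}\})$.

The two parts use two variants of one construction. Notation from Section 4 is no longer in force.

### 5.1 The construction

Take $g=2^d$ disjoint $k\times k$ grids, indexed by $\mathbb F_2^d$, where $g$ is at least a large absolute constant. Their cells are agents, called *points*. Let $L$ be the set of all points.

We use a list $\pi_1,\dots,\pi_r$ of partitions of the set of grids into *parts* of size $h$. Put $K=hk$.

- **Variant I.** Let $h=1$, $k=\alpha$ and $r=7k$. Every $\pi_i$ is the partition into singletons. Here $\alpha=K$.
- **Variant II.** Let $h=2$, $k=\lceil\alpha/2\rceil$ and $\mu=\lceil12k/(g-2)\rceil$. For each nonzero $x\in\mathbb F_2^d$, list the partition into cosets of $\{0,x\}$ exactly $\mu$ times. Here $r=\mu(g-1)\le24k+g$ and $K-2\le\alpha\le K$.

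In both variants $2\le k\le r$. Each $\pi_i$ is the coset partition of a subgroup $\Gamma_i$, and every set of $h$ grids is a part of some $\pi_i$.

**Brokers.** There is a *broker* $w=(o,i,e,p)$ for every direction $o\in\{\mathrm{row},\mathrm{col}\}$, index $i\in[r]$, part $e\in\pi_i$ and position $p\in[k]$. Her *line* $\ell(w)$ consists of the $p$-th row or column, according to $o$, of each grid in $e$. She buys edges to all $K$ points of her line.

The brokers with a given pair $(o,i)$ form a clique $C_{o,i}$. Their lines partition $L$. To assign the clique edges, order the parts of $\pi_i$. For $e<e'$, the edge between $(o,i,e,p)$ and $(o,i,e',p')$ is bought by the first broker if $p+p'$ is even, and by the second otherwise. An edge within one part is bought by one arbitrary endpoint. Consequently:

> (★) Each broker receives edges from at least $\lfloor k/2\rfloor$ brokers of every other part in her clique.

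**Clients.** A *tiling* is a set of brokers whose lines partition $L$. Each remaining agent is a *client* and buys edges to one tiling. Points buy nothing.

Call the family of the clients' tilings *good* if:

- (G1) any two brokers with disjoint lines belong to a common tiling of the family;
- (G2) every tiling of the family meets every clique $C_{o,i}$;
- (G3) any two tilings of the family intersect.

Repeating a tiling preserves goodness.

### 5.2 Stability

**Lemma 10.** If the family of tilings is good, the profile is a connected equilibrium.

*Proof.* A broker sees all points through her clique, and a client sees all points through her tiling. Two brokers have a common adjacent point or, by (G1), a common adjacent client. Brokers see clients by (G2), and clients see each other by (G3). So brokers and clients see everyone, and points miss only points.

**Points.** A point $x$ buys nothing, so it suffices to show that $|N[w]\cap M(x)|\le\alpha$ for all $w$. If $w$ is not a broker, $N[w]$ contains at most one point. If $w$ is a broker, $N[w]$ contains exactly $K$ points, which settles Variant I.

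In Variant II, suppose $x$ lies in row $p$ and column $p'$ of its grid. Every pair of grids is a part, so $x$ sees row $p$ and column $p'$ of *every* grid. Thus $x$ sees at least two points of each line, and misses at most $K-2\le\alpha$ of them.

**Clients.** A client has no incoming edges, so with $s$ edges she sees at most $Ks$ points. Since $\alpha\le K$, her cost is then at least
$$\alpha s+\max\{0,|L|-Ks\}\ge\alpha|L|/K.$$
The right-hand side is her current cost.

**Brokers.** By symmetry, consider $w=(\mathrm{row},i,e,p)$. Suppose she buys $s$ clique edges, so her cost is $\alpha(s+K)$. Fix an alternative strategy $S$, under which she misses $m$ agents. We will show
$$K|S|+m\ge K(s+K).\tag{7}$$
Multiplying by $\alpha/K\le1$ then gives $\alpha|S|+m\ge\alpha(s+K)$, as required.

We declare some indices *spoiled*.

- In Variant I, for each position $p'$ such that $S$ contains a broker of the form $(\mathrm{col},j,e,p')$, *select* one such broker and spoil her index $j$.
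- In Variant II, spoil the $\mu$ indices $j$ with $e\in\pi_j$. No broker is selected.

In both variants, the number $r'$ of unspoiled indices is at least $6K$.

A *target* is a column broker with an unspoiled index whose part meets $e$. Each unspoiled column clique contains exactly $K$ targets. The line of every target meets $\ell(w)$, so no client is adjacent to both $w$ and a target. Since $\mathrm{In}(w)$ consists of clients and members of $C_{\mathrm{row},i}$, no target lies in $I(w)$.

Give weight $1$ to each of the $K(s+1)$ points of $L\setminus I(w)$. Give weight $\gamma=(K-1)/r'\le1/6$ to each target, and weight $0$ to everyone else. All weight lies outside $I(w)$, and the total weight is
$$K(s+1)+r'K\gamma=K(s+K).$$

List the members of $S$ with the selected brokers first. We claim that for each $y\in S$, the set $N[y]$ adds weight at most $K$ to the union of the earlier closed neighborhoods. There are five cases.

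1. *$y$ is a point.* It is adjacent to one broker in each clique. So $N[y]$ has weight at most $1+r'\gamma=K$.

2. *$y$ is a client.* Her neighbors have disjoint lines, so at most $K$ of these lines meet $\ell(w)$. The weight is at most $K\gamma$.

3. *$y$ is a row broker, or a column broker with a spoiled index.* Then $N[y]$ contains $K$ points and no target.

4. *$y$ is a column broker with an unspoiled index and part $e$.* This happens only in Variant I. A selected broker has the same line and appears earlier. So the added weight is at most $K\gamma$.

5. *$y$ is a column broker with an unspoiled index and a part other than $e$.* Her line contains a column of a grid outside $e$. By (★), at least $\lfloor k/2\rfloor$ rows of that grid lie in $I(w)$. So $N[y]$ has weight at most $K-\lfloor k/2\rfloor+K\gamma$. This is at most $K$, because $K\gamma\le k/3\le\lfloor k/2\rfloor$.

Thus $N[S]$ has weight at most $K|S|$. By (1), all remaining weight lies on missed agents, each of weight at most $1$. This proves (7). ∎

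### 5.3 A small good family

**Lemma 11.** There is an absolute constant $g_0$ such that, if $g\ge g_0$ and $r\le gk/2000$, then a good family of $O(r^2\log g)$ tilings exists.

*Proof.* **Step 1: a family $\mathcal F$ satisfying (G1).** Consider brokers $(o,i,e,p)$ and $(o',i',e',p')$ with disjoint lines.

Suppose $e\cap e'\ne\emptyset$. Then $o=o'$ and $p\ne p'$. Every function $\varphi:[k]\to[r]$ defines a tiling
$$\{(o,\varphi(t),f,t): t\in[k],\ f\in\pi_{\varphi(t)}\}.$$
It contains both brokers if $\varphi(p)=i$ and $\varphi(p')=i'$. Take a prime $Q\in[r,2r]$ and a surjection $\psi:\mathbb F_Q\to[r]$. Since $k\le Q$, the functions $t\mapsto\psi(At+B)$ with $A,B\in\mathbb F_Q$ realize every such pair of values. Counting both directions, at most $8r^2$ tilings cover all pairs of this kind.

Suppose instead that $e\cap e'=\emptyset$. A coset of $\Gamma_i$ and a coset of $\Gamma_{i'}$ intersect whenever they lie in the same coset of $\Gamma_i+\Gamma_{i'}$. So $e$ and $e'$ lie in different cosets of $\Gamma_i+\Gamma_{i'}$. Label these cosets by distinct $d$-bit strings. For each bit position and bit value, form a tiling that uses $C_{o,i}$ on the cosets having that value and $C_{o',i'}$ on the others. One of these $2d$ tilings contains both brokers. Over all pairs of cliques, this uses at most $8r^2d$ tilings.

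Let $\mathcal F$ consist of all these tilings.

**Step 2: nine anchors.** Color the grids independently and uniformly with the 18 colors $(j,o)\in[9]\times\{\mathrm{row},\mathrm{col}\}$. The number of parts of $\pi_i$ inside a given color class is binomial with mean $g/(h\,18^h)\ge g/648$. There are at most $g$ distinct partitions. By the Chernoff and union bounds, for large $g$ there is a coloring in which every class contains at least $g/1000+1$ parts of every $\pi_i$.

Let *region* $j$ be the union of the classes $(j,\mathrm{row})$ and $(j,\mathrm{col})$. Mark one grid in each region.

For each $j$ we choose an *anchor* $A_j$, consisting of one broker from every clique, with pairwise disjoint lines. We require the broker from $C_{o,i}$ to have her part inside class $(j,o)$ and to avoid the marked grid. Each clique has at least $gk/1000\ge2r$ such candidates. An earlier choice in the same direction rules out at most two of them, and one in the other direction rules out none. There are fewer than $r$ earlier choices in the same direction, so a greedy choice succeeds.

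**Step 3: extension.** Any set of brokers with disjoint lines that leaves some grid untouched extends to a tiling.

Indeed, each touched grid is touched in only one direction. Assign directions to the untouched grids so that the number of grids of each direction is divisible by $h$. For each direction $o$ and position $p$, the parts already used are disjoint $h$-subsets of the grids of direction $o$. Complete them to a partition of those grids into $h$-subsets. Every $h$-subset is a part of some $\pi_i$, so the required brokers exist.

**Step 4: the good family.** For each $F\in\mathcal F$ and each choice of five regions, delete the brokers of $F$ whose lines touch those regions, and insert the five corresponding anchors. The marked grids in these regions are untouched, so the result extends to a tiling by Step 3.

This gives at most $\binom95|\mathcal F|=O(r^2\log g)$ tilings. Each contains an anchor, which gives (G2). Any two share an anchor, which gives (G3). Two brokers touch at most four regions, so some choice of five regions deletes neither of them. This gives (G1). ∎

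### 5.4 Proof of Proposition 9

In Variant I, the condition $r\le gk/2000$ holds once $g\ge14000$. In Variant II, it holds once $g\ge96000$ and $k\ge4000$. The last inequality is true for large $n$, because $2k\ge\log_2n$.

With the family of Lemma 11, the number of agents is
$$gk^2+2rgk/h+O(r^2\log g).$$
For an absolute constant $C_1$, this is at most $C_1gk^2$ in Variant I. In Variant II it is at most $C_1gk(g+k)$ whenever $g\le n$. Here we use $r\le24k+g$ and $\log_2g\le\min\{g,2k\}$.

Let $g$ be the largest power of two for which the relevant bound is at most $n/2$. Then
$$g=\Omega(n/k^2)\ \text{ in Variant I},\qquad g=\Omega\big(\min\{n/k^2,\sqrt{n/k}\}\big)\ \text{ in Variant II}.$$
If $c_0$ is small enough and $n$ is large, $g$ exceeds all the constants required above.

Add clients with repeated tilings until there are exactly $n$ agents. By Lemma 10, the result is a connected equilibrium. It has at least $n/2$ clients, each buying $gk/h$ edges, so its ratio is at least $gk/4$. Since $k=\Theta(\alpha)$, both bounds follow. ∎

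## 6. Proof of Theorem 1

Part (b) was proved in Section 3.

**Part (a).** Use Proposition 8 for $\alpha\le\log_2n$, Proposition 9(II) for $\log_2n<\alpha\le c_0\sqrt n$, and Proposition 6 for $\alpha>c_0\sqrt n$.

**Part (c).** The upper bound was noted in Section 2. For the lower bound, use Proposition 9(I) when $2\le\alpha\le c_0\sqrt n$, and Proposition 6 when $\alpha>c_0\sqrt n$.

For $\alpha=1$, a simple example in the spirit of the linear lower bound of [2] suffices. Take a clique on $\lfloor n/2\rfloor$ agents, with each edge bought once. Let each clique agent buy an edge to her own pendant leaf. If $n$ is odd, the last agent buys edges to the whole clique.

Let $L$ be the set of leaves. Every closed neighborhood contains at most one leaf. By (1), every strategy of an agent $u$ therefore costs at least $|L\setminus I(u)|$. Her current strategy attains this bound, since she sees all non-leaves and each edge she buys reveals exactly one new leaf. So the profile is a connected equilibrium with $\Omega(n^2)$ edges, and its ratio is $\Omega(n)$. ∎

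**Remark.** The authors of [1] also ask for the largest $\alpha$ that admits an equilibrium other than a star or the empty network. For large $n$, the construction in Proposition 6 gives one for every $\alpha\le n/16-2$. None exists for $\alpha>n-1$, so this threshold is $\Theta(n)$.
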